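# Sparse Cognitive Networks Have the Capacity Scaling of a Power-Limited Homogeneous Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A primary network of density $n$ and a secondary (cognitive) network of density $m$ share the same area and spectrum. Jeon, Devroye, Vu, Chung and Tarokh showed that both keep their stand-alone multihop scaling when $m=n^\beta$ with $\beta>1$, and left $\beta\le1$ open. We determine the information-theoretic capacity scaling of the secondary network in this regime, for path-loss exponent $\alpha>2$ and independent uniform channel phases. If each primary node tolerates a constant interference power and $m\le(1-\epsilon)n$, the capacity is
$$(m/n)^{\alpha/2}\,m^{\max\{1/2,\;2-\alpha/2\}}$$
up to a factor $n^{o(1)}$. The converse covers all codes, with arbitrary cooperation and full knowledge of the channels and of the primary signals. The density condition is sharp: for $m=cn$, the capacity exponent jumps to one as $c$ crosses one. For $\beta<1$ and a fully loaded primary network, the same law holds if only the signal to interference and noise ratio (SINR) of the active primary links is protected, even when the secondary nodes may relay for them. In particular, the Gupta–Kumar throughput $m^{1/2-o(1)}$ is attainable if and only if $\beta\ge\min\{1,\alpha/3\}$. The main tool is a lower bound on the least singular value of the channel between the two networks.

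## I. Introduction

Gupta and Kumar [1] showed that multihop routing gives a random network of $n$ nodes a sum throughput of order $\sqrt{n/\log n}$, and the logarithm was removed in [2]. With random channel phases, the hierarchical cooperation of Özgür, Lévêque and Tse [3] achieves $n^{1-o(1)}$ in a fixed area. The dependence of the capacity scaling on the available power was determined in [4].

Jeon et al. [5] asked whether a cognitive network can keep its throughput scaling alongside a licensed network that does not change its protocol. Using preservation regions around the primary nodes, they obtained secondary throughput $m^{1/2-o(1)}$ for $m=n^\beta$, $\beta>1$. Their information requirements were relaxed in [6], and multihop networks of comparable densities were studied in [7]. In the ALOHA model of [8], both networks keep their scaling also for $\beta<1$, but secondary transmissions there may destroy primary packets.

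Information-theoretic bounds are also known when the protected nodes are few. For $\beta>1$, Jeon and Gastpar [9] found the exponents of extended cognitive networks and improved the achievable exponent in a fixed area. For the related problem of covert networks with few wardens, [10] gives converses under the assumption that all active nodes use equal power.

In this paper, we treat $\beta\le1$ with no restriction on the secondary code. The difficulty is that a limit on *received* interference [11] need not limit *transmitted* power. Cooperating nodes can steer nulls towards primary receivers [12], and nodes that know the primary messages can compensate for interference by relaying [13], [14]. A converse must exclude every such strategy, including those that null only approximately or only locally.

We show that any fixed fractional excess of primary nodes defeats nulling. If $m\le(1-\epsilon)n$, the channel matrix $H$ from the secondary to the primary nodes satisfies
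$$\|Hx\|^2\ge n^{\alpha/2}(\log n)^{-C}\|x\|^2\quad\text{for every }x.$$
Thus no beamformer leaks much less than a typical single antenna. Bounds for matrices with comparable entries [15] suggest only order $n$ in place of $n^{\alpha/2}$, which would leave enough power for almost linear throughput when $m=\Theta(n)$. Our proof first uses a determinant to confine the nearly silent vectors to small local subspaces, a counting device in the spirit of [16]. It then shows that neighboring regions hear these subspaces.

This estimate and the resulting converses are the main contribution. The matching protocols adapt the preservation regions of [5], the hierarchy of [3], and standard zero-forcing. The cut-set step borrows the averaging over cuts used for transport capacity [17] and the idea from [4] of a cut that avoids close pairs of nodes.

Section II gives the model. Section III treats the interference constraint and Section IV the SINR constraint. Section V concludes, and the lemmas are proved in the Appendix.

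## II. System Model

Write $\lambda=\ln n$. The letters $c,C$ denote positive constants that depend only on the fixed parameters and may change from line to line. An event holds *w.h.p.* if its probability tends to one as $n\to\infty$. It holds *with overwhelming probability (w.o.p.)* if it fails with probability at most $e^{-c\lambda^2}$ for large $n$. Polynomially many events of the latter kind, with a common $c$, hold simultaneously w.o.p.

### A. Network Geometry

The primary and secondary nodes form independent Poisson point processes of densities $n$ and $m$ on the unit square. Each network is grouped into source-destination (S-D) pairs uniformly at random. We assume
$$n^b\le m\le n/b$$
for a fixed $b\in(0,1)$. This includes $m=n^\beta$ for every $0<\beta\le1$, and $m=cn$ for every $c>0$.

The gain from node $v$ to node $u$ at distance $d_{uv}$ is
$$h_{uv}=d_{uv}^{-\alpha/2}e^{i\theta_{uv}},\qquad \alpha>2.$$
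The phases are uniform and independent over ordered pairs. They are drawn once and then remain fixed. The power gains are those of [5], where phases play no role. Each receiver has independent $\mathcal{CN}(0,1)$ noise. We write $H$ for the secondary-to-primary gain matrix and $G$ for the secondary-to-secondary one, with zero diagonal.

### B. Rates and Throughputs

A secondary code of length $T$ may depend on all positions, all phases, and the primary schedule. The input of a node may be any function of its message, its past observations, common randomness, and all primary symbols, including future ones. Let $x(t)$ be the vector of secondary inputs in slot $t$. Each node has average power at most $P$.

A set of pairs is *served* at rate $R$ if codes satisfying the constraints deliver independent messages of rate $R$ for these pairs, with error probability tending to zero as $T\to\infty$. The sum throughput is $R$ times the number of served pairs. The *capacity* is the supremum of the sum throughput when at least half of the pairs are served. Our protocols serve a fraction $1-O(1/\lambda)$.

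### C. Primary and Secondary User Behaviors

The primary network runs the direct multihop protocol of [5]. Cells of area $2\lambda/n$ are activated by 9-TDMA. In an active cell, one node transmits with power $Pd^\alpha$ to a node at distance $d$ in the same or an adjacent cell. Hence each transmit power is at most $P(10\lambda/n)^{\alpha/2}$, and the primary interference at an active receiver is at most a constant $I_0$.

The schedule is periodic and is determined by the primary network alone. The symbol intended for an active receiver $p$ is $s_p(t)$. These symbols are i.i.d. $\mathcal{CN}(0,1)$ and independent of the noise and of the secondary messages.

We consider two ways of protecting the primary network.

**(I) Interference constraint.** For a fixed $\Delta>0$ and every primary node $p$,
$$\frac1T\sum_{t=1}^T\mathbb E|(Hx(t))_p|^2\le\Delta.$$

**(S) SINR constraint.** Write the output of an active primary receiver as $y_p(t)=g\,s_p(t)+e$, with $e$ uncorrelated with $s_p(t)$. For a fixed $0<\gamma<P/(1+I_0)$, we require $|g|^2\ge\gamma\,\mathbb E|e|^2$ for every slot and every active receiver.

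The corresponding capacities are $\mathcal C_{\rm I}$ and $\mathcal C_{\rm S}$. The protocol of [5] for an ad hoc primary network gives both kinds of protection. Some condition of this type is essential, since a secondary network that may jam a fixed fraction of the slots can simply time-share.

## III. Interference-Protected Primary Network

### A. Main Results

Define
$$S^*=\left(\frac mn\right)^{\alpha/2}m^{\max\{1/2,\;2-\alpha/2\}}.$$

*Fix $\epsilon\in(0,1/2]$ and $\Delta>0$. If $m\le(1-\epsilon)n$, then w.h.p.*
$$n^{-o(1)}S^*\le\mathcal C_{\rm I}\le\lambda^CS^*.\tag{1}$$
*If $m\ge(1+\epsilon)n$, then w.h.p.*
$$m^{1-o(1)}\le\mathcal C_{\rm I}\le Cm\lambda.\tag{2}$$
*The lower bound in (1) holds for all $m$ in our range. For $\alpha\ge3$, its factor $n^{-o(1)}$ can be replaced by $\lambda^{-C}$.*

The quantity $S^*$ is the scaling found in [4] for a stand-alone network of $m$ nodes with power $n^{-\alpha/2}$ each. The protocols that attain it use no information about the primary network except its node locations. Below the threshold, all further knowledge of that network is therefore worth at most a factor $n^{o(1)}$.

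For $m=cn$, the capacity exponent is $\max\{1/2,2-\alpha/2\}<1$ for every $c<1$, and it is $1$ for every $c>1$. For $m=n^\beta$ with $\beta<1$, the exponent with respect to $m$ is
$$2-\frac{\alpha}{2\beta}\quad(\alpha\le3),\qquad\qquad \frac{\alpha+1}2-\frac{\alpha}{2\beta}\quad(\alpha\ge3).$$
Together with the lower bound at $m=n$, this answers the question left in [5].

*For $0<\beta\le1$, sum throughput $m^{1/2-\delta}$ is achievable w.h.p. for every $\delta>0$ if and only if $\beta\ge\min\{1,\alpha/3\}$.*

The lower bounds are proved in Theorem 1 and the upper bounds in Theorem 3.

### B. Network Protocols

The *preservation region* of a primary node is the disc of radius $1/(\lambda\sqrt n)$ around it. A secondary node outside all these discs is *clear*. Only clear nodes take part, and we serve every pair of clear nodes.

Let $r_0$ be the power of $1/2$ with $\lambda^2\le mr_0^2<4\lambda^2$. Put $q=2^{\lceil\sqrt\lambda\rceil}$ and $r_{\ell+1}=\min\{1,qr_\ell\}$. The level-$\ell$ *clusters* are the dyadic squares of side $r_\ell$. The whole square is reached at a level $\ell^*=O(\sqrt\lambda)$. The *core* of a cluster is the concentric square of half its side. Its *guard square* is the concentric square of side $(1+\epsilon/10)r_\ell$.

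**1) Coding.** Each data stream uses an independent random $\pm1$ codebook of rate $1/10$. Each code symbol is repeated in $F$ slots. In every slot, each transmitting node or cooperating cluster multiplies its signal by a fresh random sign known to the receivers. A receiver removes the signs, averages, and makes a hard decision.

Suppose the desired symbol arrives with amplitude $a$ and distortion of modulus at most $a/2$. Suppose also that the noise and all other signals have total power at most $v$. If
$$F\ge16v/a^2,\tag{3}$$
Chebyshev's inequality bounds the decision error probability by $1/4$. Decision errors are independent across symbols. Minimum-distance decoding is then reliable, since $1/10<1-h_2(1/4)$, where $h_2$ is binary entropy.

**2) Multihop protocol.** Level-0 clusters use 9-TDMA. In each active cluster, one node sends to a node in the same or an adjacent cluster. Routes run horizontally and then vertically. Direct transmissions within a cluster also serve as level 0 of the next protocol.

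**3) Hierarchical protocol.** To pass from level $\ell$ to level $\ell+1$, put $M=mr_\ell^2$. In the core of each level-$\ell$ cluster $Q$, choose a set $\mathcal R_Q$ of $M'=\lfloor c_0M\rfloor$ clear nodes, where $c_0$ is a small constant.

Let $U_Q$ be the space of vectors that the clear nodes of $Q$ may transmit. In *plain mode* it contains all vectors. In *nulling mode*, used only when $m\ge(1+\epsilon)n$, it contains those that produce zero signal at every primary node in the guard square of $Q$.

For distinct clusters $Q,Q'$ with the same parent, let $W$ be the minimum-norm right inverse, with range in $U_Q$, of the gain matrix from $Q$ to $\mathcal R_{Q'}$. A message from $Q$ to $Q'$ is delivered in three phases.

- **Phase 1.** The source splits it into $M'$ streams. For each vector $\omega\in\{\pm1\}^{M'}$ of code symbols, it computes $aW\omega$. It quantizes the coordinates and sends each to the corresponding node of $Q$ by the level-$\ell$ protocol.
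- **Phase 2.** The parent clusters use 4-TDMA. Within an active parent, one cluster at a time transmits one of its vectors. Each node of $\mathcal R_{Q'}$ decodes its own stream.
- **Phase 3.** The decoded bits go to their destinations by the level-$\ell$ protocol. Messages that stay within one level-$\ell$ cluster are also sent in this phase.

### C. Throughput Analysis

We begin with the facts needed about the node positions and the phases.

**Lemma 1.** *The following hold w.h.p.*

*(a) There are at most $2m$ secondary nodes and at least $m/3$ secondary pairs. At least $3/4$ of the pairs have horizontal separation at least $1/10$.*

*(b) Any two secondary nodes are at least $m^{-2}$ apart.*

*(c) Each cell of the grid of side $m^{-1/2}$ has at most $\lambda^2$ secondary nodes. Each cell of the grid of side $n^{-1/2}$ has at most $\lambda^2$ nodes of each kind.*

**Lemma 2.** *The following hold w.h.p., with $\Gamma=C\lambda^{\alpha+2}n^{\alpha/2}$.*

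*(a) The fraction of pairs containing a node that is not clear is $O(1/\lambda)$.*

*(b) Each cluster or core of area $A$ has between $(1-\epsilon/10)mA$ and $2mA$ clear nodes.*

*(c) We have $\sum_{j\ \mathrm{clear}}d_{pj}^{-\alpha}\le\Gamma$ for each primary node $p$, and $\sum_{p\ \mathrm{primary}}d_{pj}^{-\alpha}\le\Gamma$ for each clear node $j$.*

*(d) If $m\ge(1+\epsilon)n$, each level-$\ell$ guard square has at most $(1-2\epsilon/5)mr_\ell^2$ primary nodes.*

By (c), the noise and primary interference at a clear node have power at most $\lambda^C$. By (b) and (d), $\dim U_Q\ge\epsilon M/4$ in both modes.

**Lemma 3.** *Let $Z$ have entries $a_{uv}e^{i\theta_{uv}}$, with deterministic $a_{uv}\ge0$ and independent uniform phases.*

*(a) If $Z$ has at most $N$ rows and at most $N$ columns, and $a_{uv}\le a$, then $\|Z\|\le Ca\sqrt N$ except with probability $4e^{-N}$.*

*(b) For each $\mu\in(0,1)$ there is $c_\mu>0$ with the following property. In (a), suppose also that all $a_{uv}\ge\mu a$. Let $\Pi$ be a fixed orthogonal projection of rank at least $\mu N$, and let $V$ be a fixed subspace of dimension at most $c_\mu N$. For large $N$, except with probability $e^{-c_\mu N}$,*
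$$\|\Pi Zz\|\ge c_\mu a\sqrt N\,\|z\|\quad\text{for all }z\in V.$$

*(c) Let the rows and columns be indexed by points in a square of side at most $n$. Suppose each unit grid cell has at most $\nu$ row points and at most $\nu$ column points, where $\nu\ge\lambda^2$. If $a_{uv}\le d_{uv}^{-\alpha/2}\mathbf 1\{d_{uv}\ge r\}$ with $r\ge1$, then $\|Z\|\le C\sqrt\nu\,r^{1-\alpha/2}$ w.o.p.*

Call a protocol *safe* if, in every slot, each secondary node has expected power at most $P$ and each primary node receives expected interference power at most $\Delta$.

Consider traffic among clear nodes within level-$\ell$ clusters, in which each node sends and receives at most $D$ bits. Level $\ell$ has *cost* $\tau_\ell$ if a safe protocol delivers any such traffic, in all clusters at once, in $(\tau_\ell+o(1))D$ slots. The error probability must be $o(1)$ for all message values. Here $D\to\infty$ with the network fixed. Padding every stream to at least $\sqrt D$ bits has negligible cost, so all code lengths may be taken to grow.

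**Lemma 4.** *W.h.p., all level-0 clusters can safely and simultaneously send at rate $\lambda^{-C}(m/n)^{\alpha/2}$ each, to nodes in the same or adjacent clusters. In particular, level 0 has cost $\tau_0\le\lambda^C(n/m)^{\alpha/2}$.*

**Lemma 5.** *Put $\Phi=\Gamma/m$ in plain mode and $\Phi=1$ in nulling mode. W.h.p., for all $\ell<\ell^*$, with constants independent of $\ell$,*
$$\tau_{\ell+1}\le C\lambda\,\tau_\ell+\lambda^Cq^{\alpha+2}\Phi.$$

**Theorem 1.** *W.h.p., safe protocols achieve the sum throughputs*
$$\lambda^{-C}(m/n)^{\alpha/2}\sqrt m\qquad\text{and}\qquad m^2n^{-\alpha/2-o(1)}.$$
*If $m\ge(1+\epsilon)n$, they also achieve $m^{1-o(1)}$. In every slot, each primary link keeps at least a fraction $1/(1+\Delta)$ of its rate $\log(1+\mathrm{SINR})$.*

*Proof.* In the multihop protocol, a route through a cluster has its source in that cluster's row or its destination in that cluster's column. By Lemma 2(b), a cluster carries at most $4mr_0\le8\lambda\sqrt m$ routes. Lemma 4, with messages pipelined along the routes, gives the first throughput.

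In both hierarchical modes, $\tau_0\le\lambda^C\Phi$. Lemma 5 gives
$$\tau_{\ell^*}\le(C\lambda)^{\ell^*+1}\lambda^Cq^{\alpha+2}\Phi=n^{o(1)}\Phi.$$
There are $\Theta(m)$ served pairs, so the sum throughput is $n^{-o(1)}m/\Phi$. This gives the other two throughputs.

The secondary inputs are independent of the current primary symbols. Each primary SINR is therefore reduced by a factor of at most $1+\Delta$, and the last claim follows from concavity of $\log(1+x)$. ∎

### D. Upper Bound for Arbitrary Codes

The next theorem turns the interference constraint into a power constraint.

**Theorem 2.** *Let $m\le(1-\epsilon)n$. W.h.p. there is a set $\mathcal T$ of at most $m\lambda^C$ primary nodes such that*
$$\sum_{p\in\mathcal T}|(Hx)_p|^2\ge\lambda^{-C}n^{\alpha/2}\|x\|^2\quad\text{for every }x.\tag{4}$$

*Proof.* We use constants $K$, $\zeta$ and $A$, chosen in this order in Step 3 and depending only on $\alpha$ and $\epsilon$. Put
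$$w=\lceil\lambda^A\rceil,\qquad L=w^2,\qquad J=2L\left\lfloor\frac{\sqrt n}{2L\lambda}\right\rfloor,\qquad \nu=\frac n{J^2}\in[\lambda^2,2\lambda^2].$$
Rescale the square to side $J$ and divide it into unit cells. Group the cells into $L\times L$ *blocks*, and match the blocks into horizontally adjacent pairs. The partner of $B$ is $\bar B$. Set
$$N=\nu L^2,\qquad \eta=w^{-(\alpha-2)/4},\qquad \sigma=\sqrt N\,L^{-\alpha/2}=\sqrt\nu\,\eta^4.$$

By Poisson tail bounds, w.o.p. each cell has at most $k=\lfloor(1-3\epsilon/4)\nu\rfloor$ secondary nodes. The discs of radius $1/\nu$ around the secondary nodes then cover at most a fraction $9\pi/\nu$ of any cell. Hence w.o.p. each cell has at least $k'=\lceil(1-\epsilon/4)\nu\rceil$ primary nodes outside these discs. Mark exactly $k'$ of them in each cell. Note that
$$k'\le\nu,\qquad k'-k\ge\epsilon\nu/2.$$

Discard the pairs of blocks that contain no secondary node, and let $\mathcal T$ consist of the marked nodes in the remaining blocks. By Lemma 1(a), $|\mathcal T|\le4mN$. Let $\tilde H$ be the gain matrix to $\mathcal T$ in the rescaled square. Since the original gains are $J^{\alpha/2}$ times larger, it suffices to prove
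$$\|\tilde Hx\|\ge c\sigma\|x\|\quad\text{for every }x.\tag{5}$$
From now on the positions are fixed and only the phases are random.

**Step 1: Each block has few nearly silent directions.** Call a cell *inner* if it is at distance at least $w$ from the boundary of its block. Let $E_B$ be the gain matrix from all secondary nodes of $B$ to the marked nodes in the inner cells of $B$. Let $V_B$ be spanned by the eigenvectors of $E_B^*E_B$ with eigenvalue less than $\eta^2$. We claim that w.o.p.
$$\dim V_B\le(C/A+4/w)N,\tag{6}$$
where $C$ depends only on $\alpha$.

Match each secondary node in an inner cell with a distinct marked node in the same cell. This selects a square submatrix $Z$ of $E_B$, of order $k_0\le N$, whose diagonal entries have modulus at least $2^{-\alpha/4}$.

The ratio of consecutive leading principal minors of $Z$ has the form $Z_{ii}+z$. Both $z$ and the smaller minor are independent of $Z_{ii}$. Moreover,
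$$\sup_{z\in\mathbb C}\mathbb E|e^{i\theta}+z|^{-1/2}\le\mathbb E|\sin\theta|^{-1/2}<\infty.$$
By induction, the minors are almost surely nonzero and $\mathbb E|\det Z|^{-1/2}\le C^{k_0}$. Markov's inequality gives $|\det Z|\ge e^{-CN}$ except with probability $e^{-N}$.

Each row of $Z$ has squared norm at most $C\nu^{\alpha+1}$, because the distances are at least $1/\nu$ and $\alpha>2$. If $Z$ has $f$ singular values below $\eta$, the arithmetic-geometric mean inequality gives
$$e^{-2CN}\le|\det Z|^2\le\eta^{2f}\det(I+Z^*Z)\le\eta^{2f}(1+C\nu^{\alpha+1})^N.$$
Thus $f\le CN\ln\nu/\ln(1/\eta)\le CN/A$.

It follows that $\|E_Bz\|\ge\eta\|z\|$ on a subspace of dimension $k_0-f$. At most $4wL\nu=4N/w$ secondary nodes of $B$ lie outside inner cells. The min-max principle now gives (6).

**Step 2: A globally silent vector is close to these subspaces.** Let $\|x\|=1$. We may assume $\|\tilde Hx\|\le\sigma$, since otherwise (5) holds. Write $x=x'+x''$, where $x'$ is the orthogonal projection of $x$ on $\bigoplus_BV_B$.

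On the rows in inner cells, $\tilde H$ is the sum of $\bigoplus_BE_B$ and a matrix involving only distances of at least $w$. By Lemma 3(c), the latter has norm at most $C\sqrt\nu\,\eta^2$ w.o.p. Therefore
$$\eta\|x''\|\le\Big\|\Big(\bigoplus\nolimits_BE_B\Big)x\Big\|\le\sigma+C\sqrt\nu\,\eta^2.$$
If $A>4/(\alpha-2)$, this yields, uniformly in $x$,
$$\|x''\|\le C\sqrt\nu\,\eta=o(1).\tag{7}$$

**Step 3: The partner block hears these subspaces.** Call a marked node *deep* if its cell is at distance at least $\epsilon L/16$ from the boundary of its block. For large $n$, the number of deep nodes in a block is at least
$$k'L^2-\nu(\epsilon L^2/4+4L)\ge kL^2+\epsilon N/5.\tag{8}$$
Let $Y_{B'B}$ be the gain matrix from the secondary nodes of $B$ to the deep nodes of $B'$. Let $Y$ be the matrix with these blocks for $B'\ne B$, and with zero diagonal blocks.

Call two blocks *near* if their grid coordinates differ by at most $K$ in each direction. Let $Y_{\rm far}$ retain only the entries of $Y$ between blocks that are not near. Lemma 3(c) gives w.o.p.
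$$\|Y\|\le C\sigma,\qquad \|Y_{\rm far}\|\le CK^{1-\alpha/2}\sigma,\tag{9}$$
where $C$ depends only on $\alpha$ and $\epsilon$.

We now choose the constants. Put $\mu=(\epsilon/48)^{\alpha/2}$, and take $c_\mu$ from Lemma 3(b).

- Choose an integer $K\ge1$ so that the second bound in (9) is at most $c_\mu\sigma/4$.
- Choose $0<\zeta\le c_\mu$ with $(2K+1)^2\zeta\le\epsilon/10$.
- Choose $A>4/(\alpha-2)$ so that (6) gives $\dim V_B\le\zeta N$ for large $n$.

In the space of signals at the deep nodes of $\bar B$, let $\Pi_{\bar B}$ be the orthogonal projection onto the orthogonal complement of
$$\operatorname{range}(Y_{\bar B\bar B})+\sum_{\substack{B'\text{ near }\bar B\\ B'\ne B,\bar B}}Y_{\bar BB'}V_{B'}.$$
The first space has dimension at most $kL^2$. By (8),
$$\operatorname{rank}\Pi_{\bar B}\ge\epsilon N/5-(2K+1)^2\zeta N\ge\mu N.$$

Each $V_{B'}$ depends only on phases within $B'$. Thus the pair $(\Pi_{\bar B},V_B)$ is independent of $Y_{\bar BB}$. The distances in $Y_{\bar BB}$ lie between $\epsilon L/16$ and $3L$. Conditioning on this pair and applying Lemma 3(b), we obtain w.o.p., for all $B$,
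$$\|\Pi_{\bar B}Y_{\bar BB}z\|\ge c_\mu\sigma\|z\|\quad\text{for all }z\in V_B.\tag{10}$$

Let $\Pi=\bigoplus_B\Pi_B$. It annihilates the signals that stay within a block, so $\|\tilde Hx\|\ge\|\Pi Yx\|$. By construction, the component of $\Pi(Y-Y_{\rm far})x'$ in block $\bar B$ is exactly $\Pi_{\bar B}Y_{\bar BB}x'_B$. Equations (7), (9) and (10) give
$$\|\tilde Hx\|\ge c_\mu\sigma\|x'\|-\tfrac14c_\mu\sigma\|x'\|-C\sigma\|x''\|\ge\tfrac12c_\mu\sigma$$
for large $n$. None of the events used depends on $x$, so (5) follows. ∎

The following cut-set bound needs only a limit on the *total* power, which a code may distribute arbitrarily among nodes and slots. The exceptional slots are used in Section IV.

**Lemma 6.** *Fix $C_1$. W.h.p. the following holds. Suppose that, for all large $T$, a sequence of codes satisfies*
$$\frac1T\sum_{t\notin\mathcal E}\mathbb E\|x(t)\|^2\le\lambda^{C_1}mn^{-\alpha/2},\tag{11}$$
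*where $\mathcal E$ is a set of at most $n^{-2\alpha}T$ slots. If it serves at least half of the pairs, its sum throughput is at most $\lambda^CS^*$.*

**Theorem 3.** *W.h.p., $\mathcal C_{\rm I}\le Cm\lambda$. If $m\le(1-\epsilon)n$, then w.h.p. $\mathcal C_{\rm I}\le\lambda^CS^*$.*

*Proof.* By Lemma 1(a) and (b), the cut around a single source bounds its rate by $\log(1+2Pm^{1+2\alpha})$. This proves the first claim.

For the second, apply (4) to $x(t)$, take expectations, and average over time. Constraint (I) gives
$$\frac1T\sum_t\mathbb E\|x(t)\|^2\le\lambda^Cn^{-\alpha/2}|\mathcal T|\,\Delta.$$
Lemma 6 applies with $\mathcal E$ empty. ∎

This proof does not use the primary routing or schedule. It therefore also covers the infrastructure-supported primary network of [5] under constraint (I).

## IV. SINR-Protected Primary Network

Constraint (S) ignores idle primary nodes. It also places no direct limit on the interference at an active receiver, since the secondary network may strengthen that receiver's desired signal in proportion. We show that these freedoms do not change the scaling for $\beta<1$.

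In this section the primary network is *fully loaded*, meaning that every activated cell transmits. Otherwise the secondary network could exploit the slots left empty.

### A. Main Results

*Let $m=n^\beta$ with $0<\beta<1$, and let the primary network be fully loaded. Then w.h.p.*
$$n^{-o(1)}S^*\le\mathcal C_{\rm S}\le\lambda^CS^*.\tag{12}$$

The threshold $\beta=\min\{1,\alpha/3\}$ is therefore the same under both constraints.

### B. Throughput Analysis

Let $h_p$ be row $p$ of $H$, and put $r=\lambda^2/\sqrt n$. The next lemma finds active receivers that together hear every secondary signal much better than any one of them can.

**Lemma 7.** *Under the above assumptions, the following holds w.h.p. For all large $T$, and all but $n^{-2\alpha}T$ slots $t\le T$, there is a set $\mathcal T_t$ of at most $Cm\lambda^3$ active receivers with*
$$\max_{p\in\mathcal T_t}\|h_p\|^2\le Cr^{-\alpha},\qquad \sum_{p\in\mathcal T_t}|h_px|^2\ge c\lambda^3r^{-\alpha}\|x\|^2\quad\text{for all }x.\tag{13}$$

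**Theorem 4.** *Under the above assumptions, (12) holds w.h.p.*

*Proof.* For the lower bound, apply Theorem 1 with $\Delta$ so small that $P/(1+I_0+\Delta)\ge\gamma$.

For the upper bound, fix a slot satisfying (13) and omit $t$. Write $\|\cdot\|_2$ for the $L^2$ norm of a random variable. We have $y_p=u_p+v_p$, where $v_p=h_px$ and $\|u_p\|_2\le C_0=(1+P+I_0)^{1/2}$.

With $\kappa=\sqrt{\gamma/(1+\gamma)}$, constraint (S) says that $|\mathbb E[y_p\bar s_p]|\ge\kappa\|y_p\|_2$. Hence
$$\kappa\|v_p\|_2\le|\mathbb E[v_p\bar s_p]|+2C_0.\tag{14}$$
Put $\Sigma=\sum_{p\in\mathcal T_t}\|v_p\|_2^2$. The symbols $s_p$ are orthonormal in $L^2$. Bessel's inequality, applied to each coordinate of $x$, and (13) give
$$\sum_{p\in\mathcal T_t}|\mathbb E[v_p\bar s_p]|^2\le Cr^{-\alpha}\sum_{p\in\mathcal T_t}\|\mathbb E[x\bar s_p]\|^2\le Cr^{-\alpha}\,\mathbb E\|x\|^2\le C\lambda^{-3}\Sigma.$$
Thus only a vanishing fraction of the secondary power at these receivers can help them.

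Taking the Euclidean norm over $p$ in (14) yields
$$\kappa\sqrt\Sigma\le C\lambda^{-3/2}\sqrt\Sigma+2C_0\sqrt{|\mathcal T_t|},$$
so $\Sigma\le Cm\lambda^3$. By (13) again,
$$\mathbb E\|x\|^2\le Cmr^\alpha=C\lambda^{2\alpha}mn^{-\alpha/2}.$$
Lemma 6 completes the proof. ∎

## V. Conclusion

A cognitive network that is outnumbered by the nodes it must protect has the capacity scaling of a stand-alone network with power $n^{-\alpha/2}$ per node. Under the interference constraint, any fixed fractional deficit forces this law, and any fixed fractional surplus permits almost linear throughput. For $\beta<1$, relaying for the primary links does not change the exponent. The multihop scaling of [5] extends to $\beta<1$ exactly when $\alpha<3$ and $\beta\ge\alpha/3$.

We have not determined the capacity when $m/n\to1$, or the location of the threshold under constraint (S). The results also rely on independent phases, a model that requires the network to be large compared with the wavelength [18].

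## Appendix

We use the Poisson tail bound $\mathbb P(|X-\mathbb EX|\ge\delta M)\le2e^{-c_\delta M}$, valid when $\mathbb EX\le M$, and three standard results.

**(F1)** [19, Theorem 4.4.5] A real $N_1\times N_2$ matrix with independent centered entries bounded by one has norm at most $C(\sqrt{N_1}+\sqrt{N_2}+t)$, except with probability $2e^{-t^2}$.

**(F2)** (Talagrand; see [20, Theorem 2.1.13].) A convex 1-Lipschitz function of independent complex variables of modulus at most one differs from its median by at least $t$ with probability at most $Ce^{-ct^2}$.

**(F3)** [21, Theorem 1.1] Let $X_i$ be independent positive semidefinite $d\times d$ matrices of norm at most $R$, with $\sum_i\mathbb EX_i\succeq\mu I$. Then $\sum_iX_i\succeq(\mu/2)I$ except with probability $de^{-\mu/(8R)}$.

### Proof of Lemma 1

The bounds on the numbers of nodes follow from the Poisson tail bound and a union bound over cells. A pair has horizontal separation at least $1/10$ with probability $0.81$, so the law of large numbers completes (a). The expected number of pairs of nodes violating (b) is $O(m^{-2})$. ∎

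### Proof of Lemma 2

A secondary node fails to be clear with probability at most $\pi/\lambda^2$. Markov's inequality gives (a).

A cluster of side $r$ has $nr^2\ge b\lambda^2$. Thus w.o.p. at most $2nr^2$ preservation regions meet it, and they cover area at most $2\pi r^2/\lambda^2$. Given the primary nodes, the clear nodes form a Poisson process on the uncovered set. The tail bound gives (b).

For (c), sum over the grid of side $n^{-1/2}$ using Lemma 1(c). The nine nearest cells contribute at most $9\lambda^2(\lambda\sqrt n)^\alpha$. The others contribute at most $C\lambda^2n^{\alpha/2}$.

The mean of the count in (d) is at most
$$\frac{(1+\epsilon/10)^2}{1+\epsilon}\,mr_\ell^2\le(1-\epsilon/2)mr_\ell^2,$$
and the tail bound applies again. ∎

### Proof of Lemma 3

For (a), apply (F1) to the real and imaginary parts.

For (b), take $a=1$ and fix a unit vector $z$. The coordinates of $Zz$ are independent and centered, with variances at least $\mu^2$. Hence $\mathbb E\|\Pi Zz\|^2\ge\mu^3N$.

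The function $\|\Pi Zz\|$ is convex and 1-Lipschitz in the array $(e^{i\theta_{uv}})$. By (F2), its median is at least $\sqrt{\mu^3N}-C$. It is therefore at least $\frac12\sqrt{\mu^3N}$ except with probability $Ce^{-c\mu^3N}$.

Take a $\delta$-net of the unit sphere of $V$, where $\delta=\mu^{3/2}/(4C)$ and $C$ is the constant in (a). The net can be chosen with at most $(3/\delta)^{2\dim V}$ points. If $c_\mu$ is small enough, a union bound covers all of them. Part (a) then gives the lower bound $\frac14\sqrt{\mu^3N}$ on the whole sphere.

For (c), split $Z$ according to distances in $[s,2s)$, for $s=r,2r,4r,\dots$. For each $s$, tile the plane by grid squares of side $\lceil2s\rceil$. That part of $Z$ is a sum of nine matrices, each with at most one nonzero block in each block row and block column. Each block has at most $9\nu s^2$ rows and columns, and entries of modulus at most $s^{-\alpha/2}$. By (a), all these blocks have norm at most $C\sqrt\nu\,s^{1-\alpha/2}$ w.o.p. Summing the geometric series proves (c). ∎

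### Proof of Lemma 4

Let each active node use power $P_0=\Delta/(2\Gamma)$. The random signs make different transmitters uncorrelated, so the protocol is safe by Lemma 2(c).

The desired received power is at least $P_0(3r_0)^{-\alpha}\ge\lambda^{-C}(m/n)^{\alpha/2}$. Under 9-TDMA, the other secondary transmitters contribute at most $CP_0r_0^{-\alpha}\le C$. Thus (3) holds with $F=\lceil\lambda^C(n/m)^{\alpha/2}\rceil$, and each cluster sends at rate $1/(90F)$. A level-0 cluster has at most $8\lambda^2$ clear nodes, which gives the bound on $\tau_0$. ∎

### Proof of Lemma 5

Write $r=r_\ell$ and $r'=r_{\ell+1}$.

*The precoder.* Let $G_0$ be the gain matrix from the clear nodes of $Q$ to $\mathcal R_{Q'}$. Since $\mathcal R_{Q'}$ lies in the core of another cluster, its distances are within a factor 12 of one another. They are also at most $\sqrt2r'$.

The projection $\Pi$ on $U_Q$ has rank at least $\epsilon M/4$ and is independent of $G_0$. Apply Lemma 3(b) to $G_0^*$, with $N=2M$ and $V=\mathbb C^{M'}$. For small enough $c_0$, we obtain $G_0\Pi G_0^*\succeq cM(r')^{-\alpha}I$ w.o.p., for all levels and all pairs of clusters. Hence $W=\Pi G_0^*(G_0\Pi G_0^*)^{-1}$ exists and
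$$G_0W=I,\qquad \|W\|^2\le C(r')^\alpha/M.$$

*Interference.* Since $\mathbb E[\omega\omega^*]=I$, the power that $aW\omega$ produces at a node $z$ is at most
$$Ca^2\frac{(r')^\alpha}{M}\sum_{j\in Q\ \mathrm{clear}}d_{zj}^{-\alpha}\le Ca^2\left(\frac{r'}{\operatorname{dist}(z,Q)}\right)^\alpha.\tag{15}$$
Powers from different clusters add, and active parents are at least $r'$ apart. At an intended secondary receiver, the other parents therefore contribute at most $Ca^2$.

In plain mode, the first expression in (15) and Lemma 2(c) bound the interference at a primary node by
$$Ca^2q^\alpha r^{\alpha-2}\Gamma/m\le Ca^2q^\alpha\Phi.$$
In nulling mode, a cluster either contributes zero or is at distance at least $\epsilon r/20$. The boundedly many nearest active clusters contribute at most $Ca^2q^\alpha$, and the rest at most $Ca^2$.

In both modes, choosing $a^2=c/(q^\alpha\Phi)$ makes the interference at most $\Delta/4$. The power of each node is at most $a^2\|W\|^2$, which tends to zero as $n\to\infty$.

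*Quantization.* The coordinates of $aW\omega$ are bounded by a constant. All gains from clear nodes are polynomially bounded in $n$, and $a\ge n^{-\alpha/4}$ for large $n$. Thus $O(\lambda)$ bits per coordinate make the total quantization error at every receiver at most $n^{-\alpha}\le a/2$.

If Phase 1 fails, the nodes still send bounded values. This event has probability $o(1)$ as $D\to\infty$, so it adds only $o(1)$ to the expected powers. The protocol is therefore safe, and (3) holds with $F=\lceil\lambda^Cq^\alpha\Phi\rceil$.

*Duration.* Each source generates $O(D/M)$ vectors. In Phase 1, each node therefore sends and receives $O(\lambda D)$ bits. A parent has at most $2q^2M$ sources, so Phase 2 takes $O(q^2DF)$ slots. In Phase 3, each node sends and receives $O(D)$ bits. Adding the three durations proves the lemma. ∎

### Proof of Lemma 6

Rescale the square to side $\sqrt m$, so that $G=m^{\alpha/4}\tilde G$, where $\tilde G$ is the rescaled gain matrix.

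*The cuts.* Join two secondary nodes if their distance is less than $\rho=1/(10\lambda^2)$. A path without repeated nodes that leaves the unit disc around its first node has at least $10\lambda^2$ nodes in that disc. By Lemma 1(c), the disc holds at most $9\lambda^2$ nodes. Every connected component therefore has diameter at most one.

Let $\xi_j$ be the smallest horizontal coordinate in the component of $j$. For $u\in[0,\sqrt m]$, cut the network into $\{j:\xi_j\le u\}$ and its complement. Nodes on opposite sides are at least $\rho$ apart.

Let $R(u)$ be the total rate of the served pairs separated by this cut, and let $S$ be the sum throughput. By Lemma 1(a), at least half of the served pairs have horizontal separation at least $\sqrt m/10$. Hence
$$\int_0^{\sqrt m}R(u)\,du\ge cS\sqrt m.\tag{16}$$

*Power across the cuts.* Let $\tilde G_u$ retain the entries of $\tilde G$ that cross the cut in either direction. Write $\tilde G_u=\sum_s\tilde G_{u,s}$, over $s=1,2,4,\dots\le\sqrt{2m}$. The part with $s=1$ contains the distances in $[\rho,2)$, and each other part contains those in $[s,2s)$.

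The entries with distances in $[\rho,1)$ have row and column sums of moduli at most $9\lambda^2\rho^{-\alpha/2}$, which bounds their operator norm. For the other entries, apply Lemma 3(c) once to each dyadic part of the full matrix $\tilde G$. Retaining only its two off-diagonal blocks for a cut cannot increase the norm. Thus w.o.p., simultaneously for all $u$,
$$\|\tilde G_{u,s}\|^2\le\lambda^Cs^{2-\alpha}.$$

Column $j$ of $\tilde G_{u,s}$ vanishes unless $|\xi_j-u|\le3s$. There are $O(\lambda)$ values of $s$, so Cauchy–Schwarz gives, for every $x$,
$$\int_0^{\sqrt m}\|\tilde G_ux\|^2du\le\lambda^C\sum_ss^{3-\alpha}\|x\|^2\le\lambda^Cm^{\max\{0,(3-\alpha)/2\}}\|x\|^2.\tag{17}$$

*Rates across the cuts.* Condition on the common randomness and the primary symbols, and subtract the primary signals. Apply the cut-set bound [22] in both directions. The contribution of slot $t$ in one direction is at most $\log\det(I+G'Q_tG'^*)$, where $G'$ is the channel across the cut and $Q_t$ is the second-moment matrix of its inputs.

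Since $\ln\det(I+X)\le\operatorname{tr}X$ for $X\succeq0$, the two directions together contribute at most $Cm^{\alpha/2}\,\mathbb E\|\tilde G_ux(t)\|^2$. We use this bound for $t\notin\mathcal E$.

For $t\in\mathcal E$, we use instead the bound $2m\log(1+\|G\|_F^2\,\mathbb E\|x(t)\|^2)$. By Lemma 1, $\|G\|_F^2\le4m^{2+2\alpha}$, and the average total power is at most $2mP$. Put $\varphi=n^{-2\alpha}$. By concavity, these slots add at most
$$2m\varphi\log\left(1+8Pm^{3+2\alpha}/\varphi\right)\le Cm\lambda n^{-2\alpha}$$
to the rate across any cut.

Combining these bounds with (11), (16) and (17), and letting $T\to\infty$, gives
$$S\le\lambda^C(m/n)^{\alpha/2}m^{1/2+\max\{0,(3-\alpha)/2\}}+Cm\lambda n^{-2\alpha}.$$
The first term is $\lambda^CS^*$. The second is smaller, because $S^*\ge n^{-\alpha/2}$. ∎

### Proof of Lemma 7

Put $r_1=n^{-(1+\beta)/4}$. Every disc of radius $r_1$ centered in the unit square lies in one of $O(n)$ fixed squares of side $4r_1$. Each of these has at least $k$ secondary nodes with probability at most $(16n^{-(1-\beta)/2})^k$. Hence, for a constant $k$ depending on $\beta$, w.h.p. every such disc has at most $k$ secondary nodes.

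Let $\mathcal T_t$ consist of the active receivers whose distance to the nearest secondary node lies in $[r,Kr]$, for a constant $K$ chosen below. Since $r_1\le m^{-1/2}$, Lemma 1(c) gives, for $p\in\mathcal T_t$,
$$\|h_p\|^2\le kr^{-\alpha}+C\lambda^2r_1^{-\alpha}\le2kr^{-\alpha}.$$

By full loading, a disc of radius $s\in[r,Kr]$ centered in the square contains between $cs^2n/\lambda$ and $Cs^2n/\lambda$ active receivers, with absolute constants. As $r^2n/\lambda=\lambda^3$, we have $|\mathcal T_t|\le CK^2m\lambda^3$.

The disc of radius $Kr$ around a secondary node $j$ contains at least $cK^2\lambda^3$ active receivers. At most $Ck\lambda^3$ of them are within distance $r$ of a secondary node, since $(K+1)r\le r_1$. For large enough $K$, at least $\lambda^3$ of them therefore belong to $\mathcal T_t$, and
$$\sum_{p\in\mathcal T_t}d_{pj}^{-\alpha}\ge\lambda^3(Kr)^{-\alpha}.$$

Given the positions and the schedule, the matrices $h_p^*h_p$ are independent, and $\mathbb E[h_p^*h_p]$ is diagonal with entries $d_{pj}^{-\alpha}$. By (F3), the second inequality in (13) fails in a given slot with probability at most $2me^{-c\lambda^3}$.

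By Markov's inequality, w.h.p. it fails in at most a fraction $n^{-2\alpha}/2$ of the slots of one period of the schedule. The claim follows for all large $T$. ∎
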